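\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}{Remark}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\e{\mathrm{e}}
\def\bF{\mathbf{F}}
\def\be{\mathbf{e}}
\def\sB{\mathsf{B}}
\def\sC{\mathsf{C}}
\def\sE{\mathsf{E}}

\begin{document}

\title{Exact Complex Singularities of the Modified Harry-Dym Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Costin and Tanveer showed that, for small $t$, the solution of
$$H_t+H_y=-\tfrac12H^3+H^3H_{yyy},\qquad H(y,0)=y^{-1/2},$$
is singular near each sufficiently distant singularity of the leading order
similarity solution along the edge of its sector of analyticity, and that the
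types agree to leading order. We prove that the small time expansion converges
along every path on which the similarity solution can be continued. Each movable
singularity of that solution, on any sheet, gives exactly one singularity of
$H$, which is an algebraic branch point of exponent exactly $2/3$. Along the
edges of the sector the result is uniform: the $n$-th branch point persists for
$0<t\le cn^{4/7}$. We also find the asymptotic radius of convergence of the
expansion near it. The converse correspondence holds locally but fails globally:
$H$ has further branch points, at distance of order $t^{-5/9}$, which enter from
infinity.
\end{abstract}

\section{Introduction}

A complex singularity in the initial data of a nonlinear dispersive equation is
expected to break up at once into infinitely many singularities, whose positions
are read off from a similarity solution. This picture comes from matched
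asymptotics; see \cite{Tanveer} for Hele-Shaw flow and \cite{McCue} for KdV. It
is hard to justify without integrability, and it does not tell whether each
predicted singularity is a single point or an unresolved cluster.

The closest rigorous result is that of Costin and Tanveer \cite{CT} on the
modified Harry-Dym equation. Our aim is to replace their leading order statement
by an exact one, to extend it to all sheets of the solution, and to find out how
far it is uniform.

The argument has four steps: (i) construction of the solution in a far field
region, (ii) a change of variables that makes the equation polynomial and turns
branch points into ordinary points, (iii) continuation in the space variable by a
Cauchy--Kovalevskaya estimate, and (iv) estimates that carry the solution over
long distances, until it is close to a travelling wave.

The problem is
\begin{equation}\label{ivp}
H_t+H_y=H^3H_{yyy}-\tfrac12H^3,\qquad H(y,0)=y^{-1/2}.
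\end{equation}
In the variables
$$\eta=(y-t)t^{-2/9},\qquad \tau=t^{7/9},\qquad H=t^{-1/9}G(\eta,\tau),$$
it becomes the scaled equation of \cite{CT},
\begin{equation}\label{eqG}
\tfrac79\tau G_\tau-\tfrac29\eta G_\eta-\tfrac19G
=G^3\left(G_{\eta\eta\eta}-\tfrac\tau2\right).
\end{equation}
For large $\eta$ with $|\arg\eta|<4\pi/9$, the solution constructed in
\cite{CT2} has a convergent expansion
\begin{equation}\label{series}
G(\eta,\tau)=\sum_{k\ge0}\tau^kG_k(\eta),\qquad G_k=O(\eta^{-k-1/2}),
\end{equation}
where
\begin{equation}\label{eqG0}
\tfrac19G_0+\tfrac29\eta G_0'+G_0^3G_0'''=0,\qquad G_0\sim\eta^{-1/2}.
\end{equation}

Singularities of $G_0$ of exponent $2/3$ were found numerically by Tanveer
\cite{Tanveer}, and Fokas and Tanveer \cite{FT} reduced (\ref{eqG0}) to
Painlev\'e II. The theory of Costin and Costin \cite{CC}, as adapted in
\cite{CT}, locates an array of them near each anti-Stokes line
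$\arg\eta=\pm4\pi/9$. The main theorem of \cite{CT} concerns one member
$\hat\eta_s$ of this array, with $|\hat\eta_s|$ sufficiently large. It states
that (\ref{series}) converges in a domain $\mathcal D$ winding around
$\hat\eta_s$, for $\tau$ below a threshold depending on $\hat\eta_s$. A contour
integral then shows that $G$ is singular inside the loop, with exponent $2/3$ to
leading order. The structure of $G$ inside the loop is not determined there.

\begin{Definition}
A function has an \emph{exact $2/3$ branch point} at $\eta_s$ if, near
$\eta_s$, it is the sum of a convergent series
\begin{equation}\label{puiseux}
\sum_{m\ge2}c_m(\eta-\eta_s)^{m/3},\qquad c_2\ne0 .
\end{equation}
\end{Definition}

The following description of $G_0$ is proved in the Appendix. It rests on the
reduction in \cite{FT} and on a theorem of Steinmetz \cite{St}.

\begin{Proposition}\label{PG0}
There are meromorphic functions $f,\phi_0$ on $\CC$ with
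$$G_0(f(z))=f'(z)=\phi_0(z)^2 .$$
The poles of $f$ and the zeros of $\phi_0$ are simple, and $\phi_0''/\phi_0$ is
analytic away from the poles of $f$. The Riemann surface of $G_0$ is
$\{z:f'(z)\ne0,\infty\}$, with projection $\eta=f(z)$. Every singularity
$\hat\eta_s\in\CC\setminus\{0\}$ of $G_0$ reached along a rectifiable path
corresponds to a zero of $f'$.
\end{Proposition}

Let $\mathcal Z$ be the universal cover of $\CC\setminus f^{-1}(\infty)$. From
now on $\tau$ may be complex.

\begin{Theorem}\label{T1}
There is a function $X(z,\tau)$, analytic on a neighborhood of
$\mathcal Z\times\{0\}$, with $X(z,0)=f(z)$, such that the analytic continuation
of $G$ is given by
$$\eta=X(z,\tau),\qquad G=X_z(z,\tau).$$
\begin{enumerate}
\item[(a)] On each compact subset of $\mathcal Z$ where $f'\neq0$, the series
(\ref{series}) converges uniformly for small $\tau$. In particular it converges
along every path on which $G_0$ can be continued.
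\item[(b)] Let $z_s\in\mathcal Z$ be any zero of $f'$. For small $\tau$,
$G(\cdot,\tau)$ has an exact $2/3$ branch point $\eta_s(\tau)$ with
$\eta_s(0)=f(z_s)$. The functions $\eta_s$ and $c_m$ are analytic in $\tau$, the
radius of convergence of (\ref{puiseux}) is bounded below, and
\begin{equation}\label{c2}
c_2^3=-\tfrac14\left(2\eta_s+7\tau\eta_s'\right).
\end{equation}
\item[(c)] On any given compact part of $\mathcal Z$ there is no other
singularity for small $\tau$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
This contains the theorem of \cite{CT}, since the unbounded part of $\mathcal D$
is covered by Lemma \ref{Lfar} below. It removes the restrictions on the size,
direction and sheet of $\hat\eta_s$, and it excludes both splitting and
logarithmic terms.
\end{Remark}

In Theorem \ref{T1} the admissible size of $\tau$ still depends on the
singularity. Along the anti-Stokes lines this dependence can be removed. In
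\S\ref{Sarray} we define a Stokes constant $C_*\ne0$ and, by explicit first order
ODEs, two functions $\Phi,A$ analytic near $0$, with
$$\Phi(\sigma)=\tfrac{4\sqrt2}{27}\left(1-\tfrac{27}{16}\sigma+\cdots\right),
\qquad A(0)=1.$$
Put
\begin{equation}\label{chi}
\sigma=\frac{\tau}{\eta+\tau},\qquad \xi=i(\eta+\tau)^{9/4}\Phi(\sigma),\qquad
\chi=\xi+\tfrac12\log\xi-\log\big(C_*A(\sigma)\big).
\end{equation}

\begin{Theorem}\label{T2}
There are constants $c,R,n_0>0$ and, for $n\ge n_0$, functions $\eta_n(\tau)$
analytic for $|\tau|\le cn^{4/9}$, with the following properties.
\begin{enumerate}
\item[(a)] $G(\cdot,\tau)$ has an exact $2/3$ branch point at $\eta_n(\tau)$. The
series (\ref{puiseux}) is analytic in $\tau$ and converges for
$|\eta-\eta_n(\tau)|<cn^{-5/9}$.
\item[(b)] $\chi(\eta_n(\tau),\tau)=-2\pi in+o(1)$ as $n\to\infty$, uniformly for
$|\tau|\le cn^{4/9}$.
\item[(c)] For every $\tau$, the function $G(\cdot,\tau)$ is analytic in
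$$\left\{|\eta|>R(1+|\tau|),\ \ -\tfrac\pi2<\arg\eta<-\tfrac\pi9,\ \
\Re\chi>-1\right\},$$
cut along the arcs $\Im\chi=\mathrm{const}$ that join the points $\eta_n(\tau)$
to $\Re\chi=-1$.
\end{enumerate}
\end{Theorem}

The points $\eta_n(0)$ are the singularities considered in \cite{CT}. The upper
array is obtained by complex conjugation. Thus $H$ has exact branch points at
$$y_n(t)=t+t^{2/9}\eta_n(t^{7/9}),\qquad 0<t\le c^{9/7}n^{4/7},$$
and a single time interval serves the whole array. The series (\ref{series})
itself has no such uniformity.

\begin{Corollary}\label{Crad}
For $0<|\eta-\eta_n(0)|\le\frac c3n^{-5/9}$, the radius of convergence of
(\ref{series}) equals $(4+o(1))\,|\eta-\eta_n(0)|$ as $n\to\infty$.
\end{Corollary}

One may finally ask whether, for small $\tau$, all singularities of $G$ are close
to singularities of $G_0$ on the corresponding sheet. The answer is no.

\begin{Theorem}\label{T3}
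The function $f$ has poles. Each pole gives a branch of $G_0$ that is analytic in
a region $|\eta|>s_0$, with $G_0=\alpha\eta^2+O(\eta)$ and $\alpha\ne0$. Fix a
path to such a branch, an integer $N$ and $\epsilon>0$. For all small $\tau>0$,
the continuation of $G(\cdot,\tau)$ along this path, and then within
$|\eta|>s_0$, has at least $N$ exact $2/3$ branch points with
$|\tau\eta+12\alpha|<\epsilon$.
\end{Theorem}

These branch points lie at $y\sim-12\alpha t^{-5/9}$, so they do not issue from
the initial singularity $y=0$.

\begin{Remark}
Three questions are not settled here. We do not follow a fixed $y_n(t)$ beyond
times of order $n^{4/7}$. We do not classify all singularities of $H$ on all
sheets at a fixed time. Proposition \ref{PG0} says nothing about a possible
singularity of $G_0$ at the fixed point $\eta=0$.
\end{Remark}

\begin{Remark}
Several tools are borrowed. The hodograph link between the Harry-Dym and
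Schwarzian KdV equations is classical \cite{Weiss}. Hu and Yan \cite{HY} use
regularizing variables and the Cauchy--Kovalevskaya theorem to prove convergence
of Painlev\'e series, and Domrin \cite{Domrin} continues solutions of soliton
equations in the space variable by inverse scattering. Here the regularizing
variables are shown to survive the term $H^3/2$, and they are applied to the
solution of a given initial value problem. Lemma \ref{Lfar} follows the Laplace
transform method of \cite{CT2}, and the matching in \S\ref{Sarray} is a PDE
counterpart of that in \cite{CC}.
\end{Remark}

\section{Preliminaries to the proofs}

The letter $C$ denotes constants that may change from line to line. We treat
$\tau$ as a parameter of the equation by setting
\begin{equation}\label{defK}
K(x,t;\tau)=t^{-1/9}G(xt^{-2/9},\tau t^{7/9}).
\end{equation}
Then $K(x,1;\tau)=G(x,\tau)$ and $H(y,t)=K(y-t,t;1)$. Equation (\ref{eqG}) is
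equivalent to
\begin{equation}\label{eqK}
K_t=K^3(K_{xxx}-\kappa)
\end{equation}
with $\kappa=\tau/2$.

\subsection{Control for large $\eta$}

\begin{Lemma}\label{Lfar}
For some $R_0$, the function $G$ is analytic in $|\arg\eta|<3\pi/10$,
$|\eta|>R_0(1+|\tau|)$, and there
$G=(\eta+\tau)^{-1/2}\big(1+O(\eta^{-9/2})\big)$ uniformly.
\end{Lemma}

\begin{proof}
Put $y=x+\tau t$, $Z=\frac23x^{3/2}$ and $K=y^{-1/2}(1+g)$. Then (\ref{eqK})
reads $g_t-g_{ZZZ}=\mathcal N(g)$, where
$$\mathcal N(g)=(1+g)^3\sum_{j=0}^3a_j\Big(\frac{\tau t}x\Big)Z^{j-3}
\partial_Z^j(1+g)-g_{ZZZ}-\frac{\tau}{2y}\left[(1+g)^3-(1+g)\right].$$
The $a_j(s)$ are analytic for $|s|<1$, and $a_3=(1+s)^{-3/2}$. For
$u=\int_0^\infty\e^{-pZ}\hat u(p,t)\,dp$ let
$$\|u\|=\int_0^\infty\e^{-\nu p}\sup_{0\le t\le1}|\hat u(p,t)|\,dp,\qquad
\|u\|_*=\sum_{j=0}^3\|\partial_Z^ju\|.$$
The first norm is submultiplicative, and $\|Z^{-\lambda}\|=\nu^{-\lambda}$ for
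$\lambda>0$. Define $\mathcal T$ by
$\widehat{\mathcal Tu}=\int_0^t\e^{-p^3(t-t')}\hat u\,dt'$. Since
$p^j\min(1,p^{-3})\le1$ for $j\le3$, we have $\|\mathcal Tu\|_*\le4\|u\|$.

Let $\nu\ge\nu_0(1+|\tau|)^{3/2}$ with $\nu_0$ large. Then
$\|\mathcal N(0)\|\le C\nu^{-3}$. On the ball $\|g\|_*\le\epsilon$, the Lipschitz
constant of $\mathcal{TN}$ is at most $C(\epsilon+\nu^{-1}+|\tau|\nu^{-2/3})$. So
the iterates of $\mathcal{TN}$, starting from $0$, converge to a solution with
$g|_{t=0}=0$ and $\|g\|_*\le C\nu^{-3}$. The iterates do not depend on $\nu$, are
analytic in $\tau$, and are invariant under
$(x,t,\tau)\mapsto(\lambda^2x,\lambda^9t,\lambda^{-7}\tau)$. Hence $K$ has the
form (\ref{defK}), and the choice $\nu=\Re Z$ gives the estimate.

This is the function (\ref{series}), because the equations for the $G_k$ and their
behavior at infinity determine them. Indeed, the difference of two candidates
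solves a linear equation whose basic solutions behave like $\eta^{(7k-1)/2}$ and
like powers times $\exp(\pm\frac{4\sqrt2}{27}i\eta^{9/4})$. No nonzero
combination of these is $o(\eta^{-1/2})$ in a sector about $\RR^+$.
\end{proof}

\subsection{Norms with a shrinking radius}\label{Snorm}

We use a standard device from the abstract Cauchy--Kovalevskaya theory (cf.\
\cite{Nishida}). For $u=\sum u_k\lambda^k$, where $\lambda$ will be $t-t_0$,
$\sigma$ or $\tau$, let $\|u\|_r=\sum|u_k|r^k$. This norm is submultiplicative.
For vectors we add the norms of the components. If $u$ is a polynomial in
$\lambda$, and $u,r$ depend on a real variable $s$, then the upper right
derivative satisfies
\begin{equation}\label{shrink}
\frac{d}{ds}\|u\|_r\le\|\partial_su\|_r+r'\|\partial_\lambda u\|_r,\qquad
r\|\partial_\lambda u\|_r=\|\lambda\partial_\lambda u\|_r .
\end{equation}
A term $cu$ in $\partial_su$, with $c$ a scalar independent of $\lambda$,
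contributes only $\Re c\,\|u\|_r$.

We always apply (\ref{shrink}) to equations truncated modulo $\lambda^{m+1}$.
These are finite systems of analytic ODEs. A bound independent of $m$ allows
their solutions to be continued, and Montel's theorem gives an analytic solution
of the full system with the same bound. It continues the given germ, since a
noncharacteristic Cauchy problem has at most one analytic solution. We shall not
repeat this step.

\section{Properties of the hodograph variables and continuation of $G$}

\begin{Definition}
Let $K$ solve (\ref{eqK}) and be analytic and nonzero near $(x_0,t_0)$. Fix $z_0$
and define $X(z,t)$ by $X_z=K(X,t)$, $X(z_0,t)=x_0$. With $\{X;z\}$ the
Schwarzian derivative, put
$$\phi=X_z^{1/2},\qquad q=\phi_{zz}/\phi,\qquad W=\{X;z\}-X_t/X_z .$$
The \emph{lift} of $K$ is $Y=(X,W,\phi,\phi_z,q,q_z,q_{zz})$.
\end{Definition}

The main result of this section is that lifts are stable over any finite
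distance.

\begin{Theorem}\label{Tstab}
Let $K^0$ solve (\ref{eqK}) with $\kappa=\kappa^0$, and be analytic and nonzero
on a neighborhood $\mathcal U$ of $(x_0,t_0)$. Let $\Omega\ni z_0$ be a simply
connected Riemann surface spread, without branching, over the $z$-plane. Suppose
that the lift $Y^0$ extends analytically to a neighborhood of
$\Omega\times\{t_0\}$. For each compact $\Omega'\subset\Omega$ there are
$\epsilon,r,C>0$ with the following property. If $K$ is an analytic solution of
(\ref{eqK}) on $\mathcal U$ and
$$\delta:=|\kappa-\kappa^0|+\sup_{\mathcal U}|K-K^0|\le\epsilon,$$
then its lift extends analytically to $\Omega'\times\{|t-t_0|<r\}$, and
$|Y-Y^0|\le C\delta$ there. If $K$ and $\kappa$ are analytic in a parameter, so
is $Y$.
\end{Theorem}

The proof depends on the next lemma, whose equations contain no negative power of
$\phi$.

\begin{Lemma}\label{Lpoly}
The lift satisfies
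\begin{equation}\label{poly}
\begin{gathered}
X_z=\phi^2,\qquad W_z=\kappa\phi^4,\qquad \phi_{zz}=q\phi,\\
q_{zzz}=q_t+(6q+W)q_z+\kappa\left(14\phi^2\phi_z^2+4q\phi^4\right).
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
Since $\partial_z=K\partial_x$, we have $\{X;z\}=KK_{xx}-\frac12K_x^2$ and
$\partial_z\{X;z\}=K^2K_{xxx}$. From $X_{zt}=K_t+K_xX_t$ we get
$\partial_z(X_t/X_z)=K_t/K$. Thus $W_z=\kappa K^2$ by (\ref{eqK}).

The definition of $W$ says that $X_t=(2q-W)\phi^2-4\phi_z^2$. Differentiation in
$z$ gives
$$\phi_t=u\phi_z+v\phi,\qquad u=-2q-W,\quad v=q_z-\tfrac\kappa2\phi^4 .$$
Differentiating $\phi_{zz}=q\phi$ in $t$, we obtain
$$q_t\phi=(\partial_z^2-q)\phi_t=(u_{zz}+2v_z)\phi_z+(2u_zq+uq_z+v_{zz})\phi .$$
Here $u_z=-2q_z-\kappa\phi^4$, $u_{zz}+2v_z=-8\kappa\phi^3\phi_z$ and
$v_{zz}=q_{zzz}-6\kappa\phi^2\phi_z^2-2\kappa q\phi^4$. Division by $\phi$ gives
the last equation.
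\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstab}]
We may take $\Omega'$ to be a closed disc centered at $z_0$ in a uniformizing
coordinate. Its radii have $z$-length at most some $\ell$. The data $Y(z_0,t)$
are analytic expressions in $K$ and its derivatives at $(x_0,t)$. So for small
$r$, with $\lambda=t-t_0$, the norm $\|Y^0\|_{2r}$ is bounded on $\Omega'$, and
$D=Y-Y^0$ satisfies $\|D(z_0)\|_{2r}\le C\delta$.

System (\ref{poly}) has the form $Y_z=\mathcal P(Y,\kappa)+\mathsf NY_t$, with
$\mathcal P$ a polynomial. The constant matrix $\mathsf N$ has one nonzero entry,
in row $q_{zz}$ and column $q$. Give the component $q_{zz}$ the weight $r/\ell$
in the norm. Then $\mathsf N$ has norm $r/\ell$. Along a radius with arclength
$s$, use the norm $\|\cdot\|_{2r-rs/\ell}$. In (\ref{shrink}) the term
$\mathsf ND_t$ is absorbed by the decrease of the radius. Therefore
$$\frac d{ds}\|D\|\le C(\|D\|+\delta)\qquad\text{as long as }\|D\|\le1 .$$
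For small $\delta$, Gronwall's inequality gives $\|D\|_r\le C\delta$ on
$\Omega'$. The truncated solutions are analytic in any parameter, hence so is
their limit.
\end{proof}

\begin{Corollary}\label{Cstab}
In Theorem \ref{Tstab}, fix $t=t_0$ and let $\delta\to0$.
\begin{enumerate}
\item[(i)] Over compact subsets of $\Omega$ where $\phi^0\ne0$, the continuation
of $K$, as a function of $x$, exists and converges uniformly to that of $K^0$.
\item[(ii)] Near a simple zero $z_s$ of $\phi^0$ there is exactly one zero of
$\phi$. It gives an exact $2/3$ branch point of $K$, which tends to $X^0(z_s)$.
The radius of convergence of its Puiseux series is bounded below.
\end{enumerate}
All these objects are analytic in parameters.
\end{Corollary}

\begin{proof}
The identity $K(X(z))=\phi(z)^2$ continues $K$ wherever $X_z=\phi^2\neq0$. For
(i), solve $X(z')=X^0(z)$ for $z'$ near $z$. For (ii), Rouch\'e's theorem gives
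one simple zero $z_*$ of $\phi$. Then $X(z)-X(z_*)$ is $(z-z_*)^3$ times a
nonvanishing function. Hence $u=(X(z)-X(z_*))^{1/3}$ is a coordinate on a fixed
neighborhood of $z_s$, and $K=\phi^2$ is $u^2$ times a nonvanishing analytic
function of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $t_0=1$, a large $x_0=f(z_0)>0$, and $K^0=K(\cdot,\cdot\,;0)$. Then
$$X^0=t^{2/9}f\big(t^{-1/3}(z+z_1(t))\big),$$
with $z_1$ analytic and $z_1(1)=0$, and $W^0$ does not depend on $z$. By
Proposition \ref{PG0}, $Y^0$ is analytic near $\mathcal Z\times\{1\}$ and the
zeros of $\phi^0$ are simple.

By Lemma \ref{Lfar}, Theorem \ref{Tstab} applies to $K(\cdot,\cdot\,;\tau)$ with
$\delta=O(\tau)$. The required $X(z,\tau)$ is the first component of the lift at
$t=1$. By Corollary \ref{Cstab}(i), $G$ is analytic in $(\eta,\tau)$ near each
compact set in (a) times $\{0\}$. This proves (a). Part (ii) gives (b) and (c).
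Formula (\ref{c2}) follows by inserting (\ref{puiseux}) in (\ref{eqG}) and
comparing the coefficients of $(\eta-\eta_s)^{-1/3}$.
\end{proof}

\section{Estimates on $G$ near the anti-Stokes line}\label{Sarray}

\subsection{Normal form of the equation}

Let $\theta=\sigma\partial_\sigma$. We define $\Phi$ by the eikonal equation
\begin{equation}\label{eik}
a=\Phi^2b^3,\qquad\text{where}\quad b=\frac94-\frac{\theta\Phi}{\Phi},\quad
a=(1-\sigma)b-\frac74,\quad \Phi(0)=\frac{4\sqrt2}{27}.
\end{equation}
Put $l=\log(\Phi/\Phi(0))$ and solve (\ref{eik}) for $b$ near $9/4$. This gives
$\theta l=-3l-\frac{27}4\sigma+O(|l|^2+|\sigma|^2)$, with analytic right side.
Since $-3$ is not a positive integer, the Briot--Bouquet theorem gives a unique
analytic solution $l=-\frac{27}{16}\sigma+\cdots$. Note that $b(0)=\frac94$ and
$a(0)=\frac12$.

Set
$$y=x+\tau t,\quad \sigma=\frac{\tau t}y,\quad \xi=iy^{9/4}t^{-1/2}\Phi(\sigma),
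\quad F_j=(b\xi)^{-j}y^{j+1/2}\partial_x^jK .$$
At $t=1$ this agrees with (\ref{chi}). By scale invariance the $F_j$ depend only
on $(\xi,\sigma)$. We have
\begin{equation}\label{chain}
y\partial_x=b\xi\partial_\xi-\theta,\qquad
t\partial_t=-a\xi\partial_\xi+(1-\sigma)\theta,\qquad
ty^{-9/2}(b\xi)^3=-a\xi .
\end{equation}
With $d_j=\frac12+j(1-b+\theta b/b)$, equation (\ref{eqK}) becomes the following
system for $\bF=(F_0,F_1,F_2)^T$:
\begin{equation}\label{sysF}
\begin{aligned}
\partial_\xi F_j&=F_{j+1}+\frac1{b\xi}(\theta+d_j)F_j\qquad(j=0,1,2),\\
F_0^3F_3&=F_1+\frac1\xi\Big(-\frac7{4ab}\theta F_0+\frac{F_0}{2b}
-\frac\sigma{2a}(F_0^3-F_0)\Big).
\end{aligned}
\end{equation}
Lemma \ref{Lfar} and Cauchy's estimates give, for some $r_0$ and $R_1$,
\begin{equation}\label{asF}
\bF=\Big(1,-\frac1{2b\xi},0\Big)^T+O(\xi^{-2})
\end{equation}
when $|\arg\xi-\frac\pi2|\le\frac{3\pi}5$, $|\xi|\ge R_1$ and $|\sigma|\le2r_0$.
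The functions
$$\tilde F_j(\xi,\sigma)=(-1)^jF_j(\e^{i\pi}\xi,\sigma)$$
also solve (\ref{sysF}), and they satisfy (\ref{asF}) for $-\pi\le\arg\xi\le0$.
Both solutions are defined on the Stokes line $\xi>0$. Write
$$D=\bF-\tilde\bF=\omega U,\qquad \omega=\xi^{-1/2}\e^{-\xi}.$$
Subtracting the two systems and using (\ref{asF}) for $\tilde\bF$, we get
\begin{equation}\label{eqU}
U_\xi=\Lambda U+\xi^{-1}(\sB\theta+\sC)U+\sE U,\qquad
|\sB-\sB_\infty|+|\sE|\le C(|\xi|^{-2}+|D|).
\end{equation}
The matrices $\sB,\sE$ are analytic in $(\xi,\sigma,D)$ for $|\sigma|\le r_0$ and
small $D$. If $\mathsf S$ is the matrix whose only nonzero entry is a $1$ in the
lower left corner, then
\begin{gather*}
\Lambda=\begin{pmatrix}1&1&0\\0&1&1\\0&1&1\end{pmatrix},\qquad
\sB_\infty=\frac Ib-\frac{7\,\mathsf S}{4ab},\\
\sC=\frac I2+\frac{\mathrm{diag}(d_0,d_1,d_2)}b
+\Big(\frac1{2b}-\frac\sigma a\Big)\mathsf S .
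\end{gather*}

The eigenvalues of $\Lambda$ are $0,1,2$, and we take norms in an eigenbasis. The
right and left eigenvectors for $0$ are $\be=(1,-1,1)^T$ and
$\be^*=\frac12(0,-1,1)$. Those for $1$ are $(1,0,0)^T$ and $(1,0,-1)$. Put
$$\beta=\be^*\sB_\infty\be=\frac1b-\frac7{8ab},\qquad
\gamma=\be^*\sC\be=\frac12+\frac{d_1+d_2}{2b}+\frac1{4b}-\frac\sigma{2a}.$$
Then $\beta(0)=-\frac13$ and $\gamma(0)=0$. In the eigenbasis, the first two
diagonal entries of $M_k=k\sB_\infty(0)+\sC(0)$ are $-k/3$ and $2k+\frac12$. We
define $A$ by the transport equation $(\beta\theta+\gamma)A=0$, that is,
$$A(\sigma)=\exp\Big(-\int_0^\sigma\frac{\gamma(s)}{s\beta(s)}\,ds\Big).$$

The main estimate of this section is the following. It is proved first on the
Stokes line and then along circular arcs.

\begin{Theorem}\label{Tarc}
There are $C_0\ne0$ and $r_2,\epsilon_0,R_2>0$ such that $\bF$ continues
analytically to
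$$|\xi|\ge R_2,\quad-\tfrac{3\pi}4\le\arg\xi\le0,\quad|\omega|\le\epsilon_0,
\quad|\sigma|<r_2 .$$
In this set $U=C_0A(\sigma)\be+O(\omega)+o(1)$ as $\xi\to\infty$, uniformly.
\end{Theorem}

\subsection{Control on the Stokes line}

\begin{Lemma}\label{Lstokes}
There are $C_0\neq0$ and $r_1\in(0,r_0/2)$ such that $\|U-C_0A\be\|_{r_1}\to0$ as
$\xi\to+\infty$.
\end{Lemma}

\begin{proof}
For $\xi\ge R_1$ we know that $D=O(\xi^{-2})$. So we may regard (\ref{eqU}) as a
linear equation in which $\sB-\sB_\infty$ and $\sE$ are $O(\xi^{-2})$. Writing
$U=\sum U_k\sigma^k$, we get from Cauchy's estimates
\begin{gather}
U_k'=\Lambda U_k+\xi^{-1}\Big(M_k+O\Big(\frac{k+1}\xi\Big)\Big)U_k+\xi^{-1}S_k,
\qquad|S_k|\le Ck\sum_{j<k}r_0^{j-k}|U_j|,\label{eqUk}\\
|U_k|\le Cr_0^{-k}\xi^{-3/2}\e^{\xi}.\label{crude}
\end{gather}
The constants do not depend on $k$. By Levinson's theorem \cite[Ch.~3,
Theorem~8.1]{CL}, the homogeneous equation has a basis of solutions asymptotic to
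the three eigenvectors times $\xi^{-k/3}$, $\xi^{2k+1/2}\e^\xi$ and
$\xi^{p_k}\e^{2\xi}$, for some $p_k$. Hence a homogeneous solution that is
$O(\xi^{-3/2}\e^\xi)$ is a multiple of the first one, and is bounded. In
particular $U_0\to C_0\be$ for some $C_0$, and $C_0=0$ only if $U_0\equiv0$.

\emph{Geometric bounds.} Let $N_k=\sup_{\xi\ge R_1}|U_k|$. Take $k\ge1$ and
assume $N_j<\infty$ for $j<k$. Split $U_k=(u,v)$, where $u$ is the component
along $\be$. On $[Lk,\infty)$, with $L\ge R_1$, a bounded solution of
(\ref{eqUk}) is the same as a bounded solution of
\begin{align*}
u(\xi)&=\Big(\frac{Lk}\xi\Big)^{k/3}u(Lk)+\int_{Lk}^\xi\Big(\frac s\xi\Big)^{k/3}
\big[O(k/s)u+O(k)v+O(|S_k|)\big]\frac{ds}s,\\
v(\xi)&=-\int_\xi^\infty\e^{(\xi-s)\,\mathrm{diag}(1,2)}
\big[O(k)u+O(k)v+O(|S_k|)\big]\frac{ds}s .
\end{align*}
Let bars denote suprema of moduli on $[Lk,\infty)$. The two integrals are at most
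$$C\big(L^{-1}\bar u+\bar v+\bar S_k/k\big)\qquad\text{and}\qquad
CL^{-1}\big(\bar u+\bar v+\bar S_k/k\big).$$
Fix a large $L$, independent of $k$. The system is then a contraction in the norm
$\bar u+L^{1/2}\bar v$. So it has a unique bounded solution with the given
$u(Lk)$, of size at most $C(|u(Lk)|+\bar S_k/k)$. The true $U_k$ differs from it
by a homogeneous solution that is $O(\xi^{-3/2}\e^\xi)$. Thus $U_k$ is bounded,
and the two coincide. Using (\ref{crude}) on $[R_1,Lk]$, we conclude that
$$N_k\le C(\e^L/r_0)^k+C\sum_{j<k}r_0^{j-k}N_j .$$
By induction $N_k\le C_1^{k+1}$ for some $C_1$.

\emph{The limit.} For each $k$, the second integral equation shows that
$v\to0$. Hence $u_k=\be^*U_k$ satisfies
$$\xi u_k'=\Big[(\beta\theta+\gamma)\sum_ju_j\sigma^j\Big]_k+o(1),$$
where $[\,\cdot\,]_k$ is the coefficient of $\sigma^k$. The coefficient of $u_k$
on the right is $-k/3$. By induction each $u_k$ has a limit, and the series
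formed from the limits is annihilated by $\beta\theta+\gamma$. It therefore equals
$C_0A$. Dominated convergence gives the claim for $r_1<\min(1/C_1,r_0/2)$.

\emph{The constant is not zero.} If $C_0=0$, then
$F_0(\xi,0)=F_0(\e^{i\pi}\xi,0)$. By (\ref{asF}), $\eta^{1/2}G_0$ is then a
convergent power series in $\eta^{-9/2}$. This contradicts Lemma \ref{Ldiv} of
the Appendix.
\end{proof}

\subsection{Control between the Stokes and anti-Stokes lines}

\begin{proof}[Proof of Theorem \ref{Tarc}]
The vector $(\sB_\infty\theta+\sC)(C_0A\be)$ is annihilated by $\be^*$. So it
equals $-\Lambda V$ for some analytic $V(\sigma)$. Put
$\Delta=U-C_0A\be-\xi^{-1}V$. If $r\le r_1$, $\|\Delta\|_r\le1$ and
$|\omega|\le\epsilon_0$ with $\epsilon_0$ small, then (\ref{eqU}) gives
$$\Delta_\xi=\Lambda\Delta+\xi^{-1}(\sB\theta+\sC)\Delta+\mathcal R,\qquad
\|\mathcal R\|_r\le C(|\xi|^{-2}+|\omega|),\qquad\|\sB\|_r\le C_2 .$$

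Follow the arc $\xi=\rho\e^{-is}$, $0\le s\le3\pi/4$, with $r=r_1\e^{-C_2s}$.
Since $\Re(d\xi/ds)\le0$, the term $\Lambda\Delta$ makes a nonpositive
contribution to (\ref{shrink}). The term $\sB\theta\Delta$ is absorbed by the
decrease of $r$. Thus
$$\frac d{ds}\|\Delta\|_r\le C\big(\|\Delta\|_r+\rho^{-1}+\rho|\omega|\big).$$
On the arc, $|\omega|=\rho^{-1/2}\e^{-\rho\cos s}$ increases, with derivative
$\rho|\omega|\sin s$. Splitting the integral at $\pi/4$ gives
$$\int_0^s\rho|\omega|\,ds'\le\rho^{1/2}\e^{-\rho/\sqrt2}+\sqrt2\,|\omega(\xi)| .$$
By Gronwall's inequality,
$$\|\Delta(\xi)\|_r\le
C\big(\|\Delta(\rho)\|_{r_1}+\rho^{-1}+|\omega(\xi)|\big).$$
The first term tends to $0$ by Lemma \ref{Lstokes}. For small $\epsilon_0$ and
large $\rho$ the right side is less than $1$, so the estimate persists as long as
$|\omega|\le\epsilon_0$.

The operator $\theta$ preserves degree, so the truncated systems are solved by
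the Taylor polynomials of $U$ itself. The continuations along different arcs
therefore form one analytic function. Take $r_2=r_1\e^{-3\pi C_2/4}$.
\end{proof}

\subsection{Matching to a travelling wave}

Set $C_*=-\e^2C_0/4$ in (\ref{chi}), so that $C_0A\omega=-4\e^{-2-\chi}$. Choose
$M>0$ such that $\Re\chi\ge M$ implies $|\omega|\le\epsilon_0$. Define $T$,
starting from the positive real axis, by
$$T(\Xi(z))=\Xi'(z)=\tanh^2(z/2),\qquad \Xi(z)=z-2\tanh(z/2).$$
This is the profile that describes $G_0$ near the array in \cite{CT}. It satisfies
$T'=(1-T)/\sqrt T$ and $T^3T'''=T'$, and $T(x)=1-4\e^{-2-x}+O(\e^{-2x})$ as
$x\to+\infty$.

\begin{Lemma}\label{Lmatch}
Let $\hat\chi=\chi+2\pi in$. As $n\to\infty$, $F_0(\xi,\sigma)-T(\hat\chi)\to0$
uniformly for $|\hat\chi-M-2|\le1$ and $|\sigma|\le r_2/2$.
\end{Lemma}

\begin{proof}
Take any sequence of pairs $(n,\sigma)$ with $n\to\infty$, and regard $\bF$ as a
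function of $\hat\chi$. By Theorem \ref{Tarc}, $\bF$, $\theta\bF$ and $1/F_0$ are
bounded on compact subsets of $\Re\hat\chi>M$. Along a subsequence $F_0$ converges
there to a function $F$. By (\ref{sysF}) and Theorem \ref{Tarc},
$$F^3F'''=F',\qquad F=1-4\e^{-2-\hat\chi}+O(\e^{-2\hat\chi}).$$
Two integrations from $+\infty$ give $F''=\frac12(1-F^{-2})$ and
$F'=(1-F)/\sqrt F$. A solution of the last equation that tends to $1$ is
determined by $\lim\e^{\hat\chi}(F-1)$. Hence $F=T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Approximate positions.} Put
$$\varrho_n=\e^{-4\pi i/9}\big(2\pi n/\Phi(0)\big)^{4/9},\qquad
\tau=\varrho_n\nu,\qquad\eta+\tau=\varrho_n\psi .$$
For $(\psi,\nu)$ near $(1,0)$, the equation $\chi=-2\pi in$ reads
$$\psi^{9/4}\Phi(\nu/\psi)/\Phi(0)=1+O(n^{-1}\log n).$$
For large $n$ it has a unique root $\psi_n(\nu)$ near $1$, analytic in a fixed
disc. There $\psi_n$ converges uniformly to
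\begin{equation}\label{psi}
\psi_\infty(\nu)=1+\tfrac34\nu+O(\nu^2).
\end{equation}
Let $x_n,Y_n,\xi_n,\sigma_n$ be the values of $\eta,\eta+\tau,\xi,\sigma$ at this
root. For small $c$ they are analytic in $|\tau|\le cn^{4/9}$, and
$|\sigma_n|\le r_2/4$. All limits below are uniform in this disc.

\emph{Rescaling.} With $a,b$ evaluated at $\sigma_n$, put
$$\hat x=\frac{b\xi_n}{Y_n}(x-x_n),\qquad\hat t=-a\xi_n(t-1),\qquad
\hat K=Y_n^{1/2}K .$$
The factor $|b\xi_n/Y_n|$ is of order $n^{5/9}$. By (\ref{chain}), $\hat K$ solves
(\ref{eqK}) with $\kappa=-\sigma_n/(2a\xi_n)=O(1/n)$. For bounded
$(\hat x,\hat t)$,
$$y/Y_n=1+O(1/n),\qquad\sigma=\sigma_n+O(1/n),\qquad
\hat\chi=\hat x+\hat t+O(1/n).$$
By Lemma \ref{Lmatch}, $\hat K\to T(\hat x+\hat t)$ near $(M+2,0)$. This limit
solves (\ref{eqK}) with $\kappa=0$. If $z_0>0$ is chosen with $\Xi(z_0)=M+2$, its
lift is given by
$$X^0=\Xi(\zeta)-\hat t,\qquad\phi^0=\tanh(\zeta/2),\qquad
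q^0=-\tfrac12\cosh^{-2}(\zeta/2),$$
where $\zeta=z+z_1(\hat t)$ and $z_1(0)=0$. It is analytic away from the poles of
$\Xi$.

\emph{The branch point.} Let $Q'=\{-2<\Re\hat x<M+4,\ |\Im\hat x|<5\}$, and let
$\Omega$ be the component of $\Xi^{-1}(Q')$ containing $[0,z_0]$. It is bounded,
because $\Xi(z)-z$ is bounded outside the disjoint unit discs about the poles. So
$\Xi:\Omega\to Q'$ is proper. The critical values of $\Xi$ are $2\pi i\mathbb Z$,
so this map is branched over $0$ only. Its local degree at $z=0$ is $3$. Hence
$\Omega$ is simply connected and $\Xi^{1/3}$ is univalent on it.

Apply Theorem \ref{Tstab} on a large compact part of $\Omega$, and set
$\hat t=0$. There $\phi$ has a single zero $z_*$, which is simple. The point
$\hat x_*=X(z_*)$ is analytic in $\tau$ and tends to $0$. By Hurwitz's theorem
$X-\hat x_*$ has no zero besides the triple one at $z_*$, and its cube root
converges to $\Xi^{1/3}$. Consequently $\hat K$ is an analytic function of
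$(\hat x-\hat x_*)^{1/3}$ and $\tau$ over the whole rectangle
$$Q=\{-\tfrac32<\Re\hat x<M+3,\ |\Im\hat x|<4\},$$
with an exact $2/3$ branch point at $\hat x_*$. With
$\eta_n=x_n+Y_n\hat x_*/(b\xi_n)$, this proves (a) and (b), after decreasing $c$.

For (c), take $R$ large. The part of the region with $\arg\xi\ge0$ is covered by
Lemma \ref{Lfar}, and the part with $\arg\xi\le0$, $\Re\chi\ge M$ by Theorem
\ref{Tarc}. Since $4>\pi$, the rest is covered by the rectangles $Q$ belonging to
indices with $n\ge n_0$ and $|\tau|\le cn^{4/9}$. The continuations agree on
overlaps because they agree where $\Re\chi>M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crad}]
By (\ref{psi}), $\eta_n(\varrho_n\nu)/\varrho_n\to\psi_\infty(\nu)-\nu$ uniformly
near $\nu=0$. So $\eta_n'(\tau)\to-\frac14$ uniformly for $|\tau|\le1$. Let
$d=\eta-\eta_n(0)$. In the disc $|\tau|\le5|d|$ the equation $\eta_n(\tau)=\eta$
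has one root $\tau_*=-(4+o(1))d$, and it is simple. In that disc
$|\eta-\eta_n(\tau)|<3|d|$, so (\ref{puiseux}) is valid. Thus $G(\eta,\cdot)$ is
analytic for $|\tau|<|\tau_*|$ and has a branch point at $\tau_*$.
\end{proof}

\section{Estimate of $G$ on the sheets where $G_0\sim\alpha\eta^2$}

In this section we prove Theorem \ref{T3}. First take $\tau=0$ in the proof of
Theorem \ref{T2}. Then $X(\cdot,0)$ is $f$ composed with affine maps. By Theorem
\ref{Tstab}, applied on the universal cover of $\CC\setminus\Xi^{-1}(\infty)$, it
converges to $\Xi$ on the circle $|z-\pi i|=1$. Since $\Xi$ has a pole inside this
circle, $f$ has poles. They are simple, so each gives a branch
$G_0=\alpha\eta^2+O(\eta)$ that is meromorphic at $\infty$, with $\alpha\ne0$.

\begin{Remark}
On such a branch (\ref{eqG}) gives
$G_1'''=\frac12+\frac5{36}\alpha^{-3}\eta^{-3}+O(\eta^{-4})$. So $G_1$ contains a
term in $\log\eta$. This is why Theorem \ref{T1} is stated on the cover
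$\mathcal Z$.
\end{Remark}

\begin{Lemma}\label{Louter}
Let $\hat G(x,\tau)=\tau^2G(x/\tau,\tau)$ and $h(x)=\alpha x^2+x^3/12$. As
$\tau\to0$ with $|\arg\tau|\le\frac13$, we have $\hat G\to h$ uniformly on compact
subsets of the universal cover of $\CC\setminus\{0,-12\alpha\}$.
\end{Lemma}

\begin{proof}
Put $E=G-\alpha\eta^2-\tau\eta^3/12$ and
$(e_0,e_1,e_2)=(E/\eta^2,E_\eta/\eta,E_{\eta\eta})$. Then
$$\eta e_0'=e_1-2e_0,\qquad\eta e_1'=e_2-e_1,\qquad
e_2'=G^{-3}\big(\tfrac79\tau G_\tau-\tfrac29\eta G_\eta-\tfrac19G\big).$$
Follow a ray with $|\arg\eta|\le1$, starting at $s=|\eta|=s_1$. Use the norms of
\S\ref{Snorm} in $\tau$, with $r=\epsilon_1/s$ and $\epsilon_1\le|\alpha|$. By
Theorem \ref{T1}, the initial norms $\|e_j\|$ are as small as we please if $s_1$
is large and then $\epsilon_1$ is small. As long as all
$\|e_j\|\le|\alpha|/2$, we have $\|G^{-3}\|\le Cs^{-6}$, and (\ref{shrink}) gives
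\begin{gather*}
s\frac{d}{ds}\|e_0\|\le\|e_1\|-2\|e_0\|-\|\tau\partial_\tau e_0\|,\qquad
s\frac{d}{ds}\|e_1\|\le\|e_2\|-\|e_1\|,\\
\frac d{ds}\|e_2\|\le\|e_2'\|\le Cs^{-4}\big(1+\|\tau\partial_\tau e_0\|\big),
\end{gather*}
where $C$ depends only on $\alpha$. For large $s_1$ it follows that
$\frac d{ds}\big(\|e_2\|+s^{-1}\|e_0\|\big)\le Cs^{-2}$. So $\|e_2\|$ stays small,
and then so do $\|e_1\|$ and $\|e_0\|$. The bounds therefore hold for all
$s\ge s_1$.

Write $E=\sum E_k\tau^k$. With $\eta=x/\tau$,
$$\hat G-h=\sum_{k\ge0}\eta^{-k-2}E_k(\eta)\,x^{k+2},\qquad
|\eta^{-k-2}E_k|\le C\epsilon_1^{-k}.$$
The bound on $e_2'$, truncated at degree $k$, gives $E_k'''=O(s^{k-4})$. Hence
$E_k=o(s^{k+2})$ for $k\ge1$, while $E_0=O(s)$. By dominated convergence,
$\hat G\to h$ locally uniformly in $0<|x|<\epsilon_1$, $|\arg x|<\frac12$, as
$\tau\to0$ with $|\arg\tau|\le\frac12$.

Now put $\mu=\tau^3$ and
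\begin{equation}\label{Ktilde}
\tilde K(x,t)=\tau^2K(x/\tau,t;\tau)=t^{-5/3}\hat G(t^{5/9}x,t^{7/9}\tau).
\end{equation}
This function satisfies $\mu\tilde K_t=\tilde K^3(\tilde K_{xxx}-\frac12)$. So
$\tilde K(x,1+\mu\hat t)$ solves (\ref{eqK}) with $\kappa=\frac12$, and it tends
locally to the stationary solution $h$. The lift of $h$ is analytic on the
universal cover of $\{h\ne0\}$, with $z=\int dx/h$. Corollary \ref{Cstab}(i)
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\tau>0$. By (\ref{Ktilde}) and Lemma \ref{Louter}, for $t$ in a fixed small
disc about $1$, $\tilde K$ tends to $\alpha t^{-5/9}x^2+x^3/12$ away from the
zeros of this cubic. Near the simple zero $x=-12\alpha t^{-5/9}$ we take the value
$v=\tilde K$ as independent variable, and write $x=\mathsf x(v,t)$. Put
$$P=\tilde K_x=1/\mathsf x_v,\qquad S=\mathsf x_t,\qquad
V=\tilde K_{xx}-\frac{\mu S}{2v^2}.$$
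Since $\tilde K_t=-SP$, the equation for $\tilde K$ gives
\begin{equation}\label{PSV}
P_v=\frac VP+\frac{\mu S}{2v^2P},\qquad S_v=\Big(\frac1P\Big)_t,\qquad
V_v=\frac1{2P}-\frac\mu{2v^2}\Big(\frac1P\Big)_t .
\end{equation}

Start at $v=v_0>0$, with $v_0$ small and then $\tau$ small. The data there are
analytic and bounded in a disc about $t=1$, and neither the disc nor the bound
depends on $v_0$. They are close to $P=12\alpha^2$ and $S=\frac{20}3\alpha$.
Continue along the real axis to $v=L\mu$, and then into the disc
$|v-L\mu|\le\mu$. The coefficients of (\ref{PSV}) are $O(1+\mu|v|^{-2})$, and on
these paths
$$\int(1+\mu|v|^{-2})\,|dv|\le C(v_0+L^{-1}).$$
Apply (\ref{shrink}) to the difference between $(P,S,V)$ and its initial value,
with $dr=-C(1+\mu|v|^{-2})|dv|$. For small $v_0$ and a large fixed $L$, the
solution exists for $t$ in a fixed disc and differs from its data by
$O(v_0+L^{-1})$. Also $\mathsf x(L\mu,1)=-12\alpha+O(v_0)$. As $v_0$ may be taken
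arbitrarily small, $\mathsf x(L\mu,1)\to-12\alpha$ when $\tau\to0$.

Rescale by
$$\tilde K=\mu\hat K,\qquad x=\mathsf x(L\mu,1)+\mu\hat x,\qquad t=1+\mu\hat t .$$
Then $\hat K$ solves (\ref{eqK}) with $\kappa=\mu^2/2$. Every sequence $\tau\to0$
has a subsequence along which $P,S,V$ converge as functions of $(v/\mu,t)$. By
(\ref{PSV}), the limits at $t=1$ satisfy $S=\mathrm{const}$ and
$P^2=B-S/\hat K$ with $B$ constant. By the preceding estimate, $B$ and $S$ are
nonzero.

Hence, near $(0,0)$, $\hat K$ converges to a function $K^0$ of $\hat x-S\hat t$
with $(K^0_{\hat x})^2=B-S/K^0$. Its lift satisfies $4\phi_z^2=B\phi^2-S$, so
$$\phi^0=(S/B)^{1/2}\cosh\big(\tfrac12B^{1/2}(z+z_1(\hat t))\big),\qquad
q^0=B/4 .$$
This lift is entire in $z$. The function $\phi^0$ has infinitely many zeros, all
simple, and their images under $X^0$ are spaced by $\pi iSB^{-3/2}$. By Corollary
\ref{Cstab}(ii), $\hat K(\cdot,0)$ eventually has at least $N$ exact $2/3$ branch
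points at bounded $\hat x$. At these points $\tau\eta=x\to-12\alpha$. Since every
sequence $\tau\to0$ has such a subsequence, the conclusion holds for all small
$\tau$.
\end{proof}

\section{Appendix: Singularities of the leading order equation}

We use two known facts about a solution $w$ of Painlev\'e II. Both are unaffected
by a linear rescaling $w(z)\mapsto\lambda w(\lambda z)$.
\begin{enumerate}
\item[(P1)] $w$ is meromorphic in $\CC$, and its poles are simple with residues
$\pm1$ \cite{GLS}.
\item[(P2)] Let $w_h(\zeta)=h^{-1/2}w(h+h^{-1/2}\zeta)$. Every sequence
$h\to\infty$ has a subsequence along which $w_h$ converges, locally uniformly in
the spherical metric, to a meromorphic function that is not identically $\infty$
\cite{St}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{PG0}]
Define
\begin{equation}\label{defz}
z(\eta)=\frac{2\eta}{3G_0}-3G_0G_0''+\frac32G_0'^2 .
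\end{equation}
By (\ref{eqG0}), $z'=1/G_0$. So the inverse function $f$ satisfies $f'=G_0(f)$.
Put $\phi_0=\sqrt{f'}$, $w=\phi_0'/\phi_0=\frac12G_0'(f)$ and $p=\frac29f/f'$. Then
(\ref{defz}) and the definition of $p$ give
$$p=2w'-2w^2+\tfrac z3,\qquad p'=\tfrac29-2wp .$$
Eliminating $p$, we find
$$w''=2w^3-\tfrac13zw-\tfrac1{18}.$$
After rescaling, this is Painlev\'e II with parameter $1/6$. By (P1),
$\phi_0=\exp\int w$ is meromorphic, with simple zeros and poles. Hence
$f=\frac92p\phi_0^2$ is meromorphic, and its poles are simple because
$f'=\phi_0^2$. At a zero $z_s$ of $\phi_0$, the equation for $w$ forces
$w=(z-z_s)^{-1}+O(z-z_s)$. So $\phi_0''/\phi_0=w'+w^2$ is analytic there.

No analytic germ of $G_0$ vanishes. Indeed, at a zero of order $m\ge1$ the
function $\frac19G_0+\frac29\eta G_0'$ vanishes to order at most $m$, while
$G_0^3G_0'''$ vanishes to order at least $3m$. Therefore $z(\eta)$ continues
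together with $G_0$. Conversely, each $z$ with $f'(z)\ne0,\infty$ defines a germ
$f'\circ f^{-1}$ of $G_0$, and (\ref{defz}) recovers $z$ from the germ. This
identifies the Riemann surface.

Finally, let a rectifiable path end at a singularity $\hat\eta_s\neq0$, and let
$\Gamma$ be its image in the $z$-plane. The cluster set of $\Gamma$ is connected
and contained in the countable set $f^{-1}(\hat\eta_s)\cup\{\infty\}$. So it is a
single point. If this point is finite, it is a zero of $f'$.

Suppose instead that $\Gamma\to\infty$. On a tail of $\Gamma$,
\begin{equation}\label{finite}
\int|dz/p|=\tfrac92\int|d\eta/\eta|<\infty .
\end{equation}
Put $p_h(\zeta)=h^{-1}p(h+h^{-1/2}\zeta)=2w_h'-2w_h^2+\frac13+o(1)$. Along a
subsequence as in (P2), $p_h$ is bounded on the closed unit disc outside finitely
many discs of total diameter less than $\frac12$. Arguing by contradiction, we
obtain $c_1>0$ such that $\int|d\zeta/p_h|\ge c_1$ for all large $h$ and all
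curves from $0$ to the unit circle.

Choose successive points $h_j\to\infty$ on $\Gamma$, with $h_{j+1}$ the first
point after $h_j$ at distance $|h_j|^{-1/2}$ from it. The arc between them
contributes at least $c_1|h_j|^{-3/2}\ge c_1\log|h_{j+1}/h_j|$ to (\ref{finite}).
The sum of these contributions diverges, which is a contradiction.
\end{proof}

\begin{Lemma}\label{Ldiv}
The function $\eta^{1/2}G_0$ is not a convergent power series in $\eta^{-9/2}$.
\end{Lemma}

\begin{proof}
Otherwise $z=\frac23\eta^{3/2}(1+\cdots)$ and $w=-\frac14\eta^{-3/2}(1+\cdots)$,
with convergent series in $\eta^{-9/2}$. Then $w$ is analytic at $z=\infty$, with
$w\sim-1/(6z)$. Its residues in $\CC$ would add up to $-1/6$, contrary to (P1).
\end{proof}

\end{document}
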